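\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\KA}{\mathbf{KA}}
\newcommand{\Db}{\mathbf{D}^{b}}
\newcommand{\oDb}{\overline{\mathbf{D}}^{b}}
\newcommand{\oSm}{\overline{\mathbf{Sm}}_{\ast/\mathbb{C}}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
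\newcommand{\PP}{\mathbb{P}}
\newcommand{\ov}{\overline}
\newcommand{\dra}{\dashrightarrow}

\begin{document}

\title{Hermitian structures on the derived category\\ via Whitehead torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burgos Gil, Freixas i Montplet and Li\c{t}canu showed that the hermitian
structures on an object of the bounded derived category of a smooth complex
variety $X$ form a torsor under a universal group $\KA(X)$, and that every
morphism has a well defined hermitian cone. We give a short proof, based on a
Whitehead torsion with values in $\KA(X)$. From it we then recover their
Bott-Chern classes and their category $\oSm$.
\end{abstract}

\section{Introduction}

The characteristic forms of hermitian vector bundles are not additive in exact
sequences, and the defect is measured by the secondary classes of Bott and
Chern \cite{BC,BGS,GS}. To study direct images one needs such classes in the
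bounded derived category $\Db(X)$ of coherent sheaves on a smooth complex
variety $X$. Burgos Gil, Freixas i Montplet and Li\c{t}canu built this theory
in \cite{BFL}, and applied it to analytic torsion and to the arithmetic
Riemann-Roch theorem in \cite{BFL2,BFL3}.

They define a hermitian structure on an object of $\Db(X)$ as a presentation by
a complex of hermitian vector bundles, taken modulo a class of complexes
called \emph{meager}. Their main result has three parts. First, acyclic
complexes modulo meager ones form a group $\KA(X)$, which is universal for
additive secondary classes \cite[Thms.~2.27 and 2.32]{BFL}. Second, the
hermitian structures on any object form a torsor under $\KA(X)$
\cite[Thms.~3.9 and 3.13]{BFL}. Third, hermitian structures on the source and
target of a morphism induce one on its cone, independently of all choices
\cite[Thms.~3.17 and 3.21]{BFL}. The purpose of this paper is to give a
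simpler proof of the three parts, with the same definitions and in the same
generality.

The proof in \cite{BFL} is the only earlier one that we know. It characterizes
meager complexes through a series of lemmas on iterated cones, establishes a
calculus of fractions for the maps with meager cone, develops an ``acyclic
calculus'' in a monoid of arbitrary complexes, and then examines each choice in
the construction of the cone. We avoid these steps by constructing the group
first, using only direct sums. Each isomorphism in the derived category then
has a torsion in this group, and torsion is additive under composition. Two
metrics are equivalent when the torsion between them is zero, and the
hermitian cone is the unique solution of a linear equation in a torsor. The
one point that is not formal is that $1+n$ has torsion zero when $n^{2}=0$.

The tools are classical. The torsion of a map, with its sum and composition
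formulas, is modelled on Whitehead torsion \cite{Milnor,Ranicki}. Recognizing
a subcategory by means of an equivalence relation defined by direct sums is the
device of Thomason's classification of dense subcategories \cite{Thomason}.
Our treatment of $1+n$ combines the usual argument for unipotent automorphisms
in $K_{1}$ of an abelian category \cite{Bass} with reduction to cohomology
sheaves. For determinant functors, that reduction appears in the work of
Breuning \cite[Thm.~5.2]{Breuning}; see also \cite{KM,MTW}. We use none of the
theorems of these works, and from \cite{BFL} we take only definitions. The
proof of the main result needs only the existence of finite locally free
resolutions and the basic properties of derived categories.

The paper is arranged as follows. In Section \ref{sec:torsion} we construct
the group, characterize meager complexes and prove the universal property
(Theorem \ref{thm:group}). In Section \ref{sec:structures} we identify the
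group with $\KA(X)$ (Corollary \ref{cor:KA}) and prove the second and third
parts (Theorems \ref{thm:torsor} and \ref{thm:cone}). We also note that an
auxiliary formula of \cite{BFL}, on $3\times3$ diagrams, needs an additional
hypothesis (Remark \ref{rem:nine}). Sections \ref{sec:BC} and \ref{sec:Sm}
deduce the two applications given in \cite{BFL}, to Bott-Chern classes and to
the category $\oSm$. Statement numbers in \cite{BFL} refer to the arXiv
version.

\section{Meager complexes and torsion}\label{sec:torsion}

In this section we work with complexes only. Let $X$ be a smooth algebraic
variety over $\CC$. A \emph{complex} will be a bounded complex of algebraic
vector bundles on $X$, each with a smooth hermitian metric. Chain maps are
algebraic and need not preserve the metrics. Direct sums are orthogonal, and
classes of complexes are closed under isometry. The cone of $f\colon E\to F$
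is $E[1]\oplus F$ with differential $d(x,y)=(-dx,fx+dy)$. It is isometric to
the cone of $-f$.

An \emph{extension} is an exact sequence of complexes $0\to E'\to E\to E''\to0$
that is orthogonally split in each degree. Equivalently, $E$ is isometric to
the cone of a chain map $E''[-1]\to E'$, with its natural inclusion and
projection. We say that $E$ is \emph{built from} $E_{1},\dots,E_{k}$ if it is
obtained from them by successive extensions. A complex is \emph{orthogonally
split} if it is a direct sum of shifts of complexes $V\xrightarrow{\Id}V$,
with $V$ a hermitian vector bundle.

\begin{definition}[{\cite[\S2]{BFL}}]
The class $\MM_{0}$ consists of the orthogonally split complexes and the
complexes $A\oplus A[1]$ with $A$ acyclic. The class $\MM_{F}$ consists of the
complexes built from members of $\MM_{0}$. The class $\MM$ of \emph{meager}
complexes is the smallest one that contains $\MM_{0}$ and has the
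two-out-of-three property for $E$, $F$, $\cone(f)$, for every chain map
$f\colon E\to F$. A chain map is \emph{tight} if its cone is meager.
\end{definition}

The members of $\MM_{F}$ are acyclic, and $\MM_{F}$ is closed under sums and
shifts. It lies in $\MM$, since $\MM$ is closed under shifts (consider
$E\to0$) and hence under extensions. It contains $\cone(\Id_{E})$ for every
$E$: filtering $E$ by degree shows that this cone is built from shifts of the
complexes $E^{i}\xrightarrow{\Id}E^{i}$.

\begin{definition}
Two acyclic complexes $A$ and $B$ are \emph{equivalent} if $A\oplus P$ is
isometric to $B\oplus Q$ for some $P,Q\in\MM_{F}$. We write $[A]$ for the
class of $A$, and $K(X)$ for the commutative monoid of classes under $\oplus$.
\end{definition}

\begin{theorem}\label{thm:group}\
\begin{enumerate}
\item[(i)] The monoid $K(X)$ is a group, and $[A[1]]=-[A]$. If $A$ is built
from acyclic complexes $A_{1},\dots,A_{k}$, then $[A]=\sum_{i}[A_{i}]$.
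\item[(ii)] A complex $A$ is meager if and only if it is acyclic and $[A]=0$.
\item[(iii)] Let $\varphi$ be a map from acyclic complexes to an abelian group
that is additive on extensions and vanishes on the two-term complexes
$V\xrightarrow{\Id}V$. Then $\varphi$ factors through a unique homomorphism on
$K(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first assertion holds because $A\oplus A[1]\in\MM_{0}$. For the
second, the complex $A\oplus\bigoplus_{i}A_{i}[1]$ is built from the complexes
$A_{i}\oplus A_{i}[1]$, so it lies in $\MM_{F}$.

(ii) By (i), a chain map $f\colon A\to B$ of acyclic complexes satisfies
\begin{equation}\label{eq:acyclic}
[\cone(f)]=[B]-[A].
\end{equation}
Thus the acyclic complexes of class zero have the two-out-of-three property.
They include $\MM_{0}$, hence also $\MM$. Conversely, if $[A]=0$, then $P$ and
$A\oplus P$ lie in $\MM_{F}\subset\MM$ for some $P$. Since $A\oplus P$ is the
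cone of the zero map $P[-1]\to A$, the complex $A$ is meager.

(iii) By additivity, $\varphi$ is invariant under isometries and vanishes on
every complex built from orthogonally split ones. For acyclic $A$ this gives
$\varphi(A\oplus A[1])=\varphi(A)+\varphi(A[1])=\varphi(\cone(\Id_{A}))=0$. So
$\varphi$ vanishes on $\MM_{0}$, hence on $\MM_{F}$, and $\varphi(A)$ depends
only on $[A]$.
\end{proof}

\begin{remark}
Part (ii) contains the characterization \cite[Thm.~2.12]{BFL}, by which $A$ is
meager exactly when some chain map out of $A$ has its target and its cone in
$\MM_{F}$. Indeed, one may take the zero map $A\to P[1]$.
\end{remark}

\begin{definition}
The \emph{torsion} of a quasi-isomorphism $f$ is $\tau(f)=[\cone(f)]\in K(X)$.
\end{definition}

By Theorem \ref{thm:group}, the tight maps are the quasi-isomorphisms of
torsion zero. Isometries have torsion zero, and $\tau(f[1])=-\tau(f)$.

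\begin{lemma}\label{lem:formulas}\
\begin{enumerate}
\item[(i)] If quasi-isomorphisms $(f',f,f'')$ form a morphism of extensions,
then $\tau(f)=\tau(f')+\tau(f'')$. In particular, for acyclic $A$, the
inclusion $E\to E\oplus A$ has torsion $[A]$ and the projection
$E\oplus A\to E$ has torsion $-[A]$.
\item[(ii)] If $f\colon E\to F$ and $g\colon F\to G$ are quasi-isomorphisms
and $h$ is homotopic to $gf$, then $\tau(h)=\tau(g)+\tau(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The complex $\cone(f)$ is built from $\cone(f')$ and $\cone(f'')$.

(ii) Write $gf-h=dk+kd$. Let $T$ be $E[2]\oplus F[1]\oplus G[1]\oplus G$ with
differential
\[
d(x,y,z,w)=(dx,\ -fx-dy,\ hx-dz,\ kx+gy+z+dw).
\]
The subcomplex $x=y=0$ is $\cone(\Id_{G})$, with quotient $\cone(f)[1]$. The
subcomplex $x=z=0$ is $\cone(g)$, with quotient $\cone(-h)[1]$. Therefore
$-\tau(f)=[T]=\tau(g)-\tau(h)$.
\end{proof}

\section{Hermitian structures and hermitian cones}\label{sec:structures}

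We now pass to $\Db(X)$, whose morphisms are written $\dra$. Since $X$ is
regular, separated and noetherian, $\Db(X)$ is equivalent to the homotopy
category of bounded complexes of vector bundles, localized at the
quasi-isomorphisms \cite[Exp.~II, \S2.2]{SGA6}. Every vector bundle has a
hermitian metric. So every object is isomorphic to a complex in our sense, and
the calculus of fractions \cite{Verdier} gives the following two facts.
\begin{enumerate}
\item[(F1)] Finitely many morphisms $E\dra F_{i}$ between complexes are
represented by chain maps after composition with a suitable quasi-isomorphism
$P\to E$.
\item[(F2)] Two chain maps $E\to F$ that agree in $\Db(X)$ become homotopic
after composition with a suitable quasi-isomorphism $P\to E$.
\end{enumerate}

\begin{proposition}\label{prop:torsion}
Torsion extends uniquely to the isomorphisms $\phi\colon E\dra F$ between
complexes in such a way that
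\begin{equation}\label{eq:comp}
\tau(\psi\phi)=\tau(\psi)+\tau(\phi).
\end{equation}
Moreover, $\tau(\phi)=0$ if and only if $\phi=fs^{-1}$ with $f$ and $s$ tight.
\end{proposition}

\begin{proof}
If two quasi-isomorphisms $f$ and $f'$ agree in $\Db(X)$, then
$\tau(f)+\tau(s)=\tau(f')+\tau(s)$ for some $s$, by (F2) and Lemma
\ref{lem:formulas}(ii). Thus $\tau$ is well defined and additive on the
isomorphisms that are represented by chain maps. For general $\phi$, choose a
quasi-isomorphism $s\colon P\to E$ such that $\phi s$ is a chain map. We are
forced to put
\[
\tau(\phi)=\tau(\phi s)-\tau(s).
\]
This value is unchanged if $s$ is replaced by $sr$, with $r$ a
quasi-isomorphism. Any two choices $s$, $s'$ satisfy $sr=s'r'$ for some
quasi-isomorphisms $r$, $r'$, by (F1) applied to $s'^{-1}s$. So $\tau(\phi)$
is well defined. To prove \eqref{eq:comp}, choose $s$ such that $\psi\phi s$
is also a chain map, and add the equality
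$\tau(\psi)=\tau(\psi\phi s)-\tau(\phi s)$ to the one above.

Suppose that $\tau(\phi)=0$, so that $\tau(\phi s)=\tau(s)=[A]$ for some $A$.
Composing $s$ with the projection $P\oplus A\to P$ makes both torsions zero,
and hence both maps tight. The converse is clear.
\end{proof}

In \cite{BFL}, two complexes $E$ and $F$ are called \emph{tightly related} if
there are tight maps $E\leftarrow P\to F$. The group $\KA(X)$ is defined there
as the group of classes for this relation that are invertible under $\oplus$.

\begin{corollary}\label{cor:KA}
We have $\KA(X)=K(X)$. In particular, $\KA(X)$ has the universal property of
Theorem \ref{thm:group}(iii).
\end{corollary}

\begin{proof}
Two complexes are tightly related exactly when some isomorphism between them
has torsion zero. This is an equivalence relation by \eqref{eq:comp}, and it
respects $\oplus$ because sums of tight maps are tight. An invertible class
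consists of acyclic complexes. By \eqref{eq:acyclic}, acyclic complexes $A$
and $B$ are tightly related if and only if $[A]=[B]$.
\end{proof}

\begin{definition}[{\cite[\S3]{BFL}}]
A \emph{metric} on an object $\cF$ of $\Db(X)$ is an isomorphism
$e\colon E\dra\cF$ from a complex. Two metrics $e$ and $e'$ \emph{fit tight}
if $e'^{-1}e=fs^{-1}$ with $f$ and $s$ tight. A \emph{hermitian structure} is
a class of metrics for this relation. The category $\oDb(X)$ has as objects
the objects of $\Db(X)$ endowed with a hermitian structure, and as morphisms
those of $\Db(X)$. An isomorphism in $\oDb(X)$ is \emph{tight} if it carries
the structure of its source to that of its target.
\end{definition}

\begin{theorem}\label{thm:torsor}
Fitting tight is an equivalence relation, and the following hold.
\begin{enumerate}
\item[(i)] Direct sum with acyclic complexes makes the set of hermitian
structures on any object $\cF$ a torsor under $\KA(X)$. For $\cF=0$ this set
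is $\KA(X)$, with the zero complex as neutral element.
\item[(ii)] Each isomorphism $f\colon\cF\dra\cG$ induces an isomorphism of
torsors $\mathfrak{t}_{f}\colon e\mapsto fe$, and
$\mathfrak{t}_{gf}=\mathfrak{t}_{g}\mathfrak{t}_{f}$.
\item[(iii)] The forgetful functor $\oDb(X)\to\Db(X)$ is fibered in groupoids,
and its fibers are the groupoids associated with these torsors.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a metric $e_{0}$ on $\cF$ and put $\delta(e)=\tau(e^{-1}e_{0})$. Then
$\delta(e')-\delta(e)=\tau(e'^{-1}e)$. By Proposition \ref{prop:torsion}, $e$
and $e'$ fit tight if and only if $\delta(e)=\delta(e')$. Composing $e$ with
the projection $E\oplus A\to E$ adds $[A]$ to $\delta(e)$. Hence $\delta$
identifies the set of hermitian structures with $\KA(X)$, and direct sum with
translation. For $\cF=0$ take the zero complex as $e_{0}$. This proves the
first assertion and (i). Part (ii) follows from $(fe')^{-1}(fe)=e'^{-1}e$.
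Part (iii) holds because the forgetful functor is fully faithful and
surjective on objects.
\end{proof}

An isomorphism $f$ in $\oDb(X)$ now has a torsion $\tau(f)=\tau(e'^{-1}fe)$,
where $e$ and $e'$ represent the structures of its source and target. It
satisfies \eqref{eq:comp}, and it vanishes exactly when $f$ is tight. Adding
$\alpha\in\KA(X)$ to the structure of the target adds $\alpha$ to $\tau(f)$.
By \eqref{eq:comp}, the torsion of an \emph{automorphism} of an object of
$\Db(X)$, computed with one structure at both ends, is independent of that
structure and invariant under conjugation by isomorphisms.

\medskip
\noindent\textbf{Hermitian cones.}
We recall the construction whose independence of choices is to be proved.

\begin{definition}[{\cite[Def.~3.14]{BFL}}]\label{def:cone}
Let $f\colon\ov\cF\dra\ov\cG$ be a morphism in $\oDb(X)$, and complete it to a
distinguished triangle $\Delta\colon\cF\dra\cG\dra\cH\dra\cF[1]$. Choose
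representatives $e\colon E\dra\cF$ and $e'\colon E'\dra\cG$ of the two
structures. Write $e'^{-1}fe=gs^{-1}$, where $s\colon P\to E$ is a
quasi-isomorphism and $g\colon P\to E'$ is a chain map, and put
\[
C=\cone(s)[1]\oplus\cone(g).
\]
The maps $E'\to\cone(g)\to C$ and $C\to\cone(g)\to P[1]\to E[1]$ give a
distinguished triangle $\Delta_{C}\colon E\dra E'\to C\to E[1]$. Choose an
isomorphism of triangles $(e,e',\gamma)\colon\Delta_{C}\to\Delta$. The object
$\cH$, with the structure represented by $\gamma$, is a \emph{hermitian cone}
of $f$. The triangles of $\oDb(X)$ obtained in this way are called
\emph{tightly distinguished}.
\end{definition}

A chain map $f\colon E\to F$ defines a \emph{standard} triangle
$\Delta_{f}\colon E\to F\to\cone(f)\to E[1]$ in $\oDb(X)$, and every
distinguished triangle is isomorphic to a standard one. For an isomorphism
$\theta=(a,b,c)$ of triangles in $\oDb(X)$ we put
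\[
\tau(\theta)=\tau(a)-\tau(b)+\tau(c).
\]
This is again additive under composition.

\begin{lemma}\label{lem:fill}
Let $f\colon E\to F$ and $f'\colon E'\to F'$ be chain maps. Any isomorphisms
$a\colon E\dra E'$ and $b\colon F\dra F'$ with $bf=f'a$ extend to an
isomorphism $(a,b,c)\colon\Delta_{f}\to\Delta_{f'}$ of torsion zero.
\end{lemma}

\begin{proof}
Suppose first that $a$ and $b$ are chain maps and $bf-f'a=dk+kd$. Take
$c(x,y)=(ax,by+kx)$. Then $(b,c,a[1])$ is a morphism of extensions, so
$\tau(c)=\tau(b)-\tau(a)$.

In general, use (F1) to choose quasi-isomorphisms $t\colon Q\to F$ and then
$r\colon P\to E$ such that $bt$, $ar$ and $g=t^{-1}fr$ are chain maps. By (F2)
we may assume that $tg=fr$ and $(bt)g=f'(ar)$ hold up to homotopy. The first
case extends $(r,t)$ and $(ar,bt)$ to isomorphisms
$\theta\colon\Delta_{g}\to\Delta_{f}$ and
$\theta'\colon\Delta_{g}\to\Delta_{f'}$ of torsion zero. Take
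$\theta'\theta^{-1}$.
\end{proof}

\begin{lemma}\label{lem:unipotent}
If $n$ is an endomorphism of an object $\cG$ of $\Db(X)$ and $n^{2}=0$, then
$\tau(1+n)=0$.
\end{lemma}

\begin{proof}
Let $(a,b,c)$ be an automorphism of a distinguished triangle
$\cF\dra\cG\dra\cH\dra\cF[1]$ in which $\Hom(\cF[1],\cH)=0$. We claim that
$\tau(b)=\tau(a)+\tau(c)$. After conjugation we may assume that the triangle
is standard, and Lemma \ref{lem:fill} gives an automorphism $(a,b,c')$ of
torsion zero. The difference $c-c'$ vanishes on $\cG$, so it factors through a
morphism $\cF[1]\dra\cH$. Hence $c=c'$, which proves the claim.

We now use induction on the number of nonzero cohomology sheaves of $\cG$. If
there is at most one, we may assume after a shift that $\cG$ is a coherent
sheaf. Then $1+n$ is the identity on both ends of
\[
0\longrightarrow\ker n\longrightarrow\cG\longrightarrow\cG/\ker n
\longrightarrow0 .
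\]
The claim applies because negative Ext groups of sheaves vanish, and it gives
$\tau(1+n)=0$. Otherwise, choose a canonical truncation triangle
$\cG^{\le m}\dra\cG\dra\cG^{>m}\dra\cG^{\le m}[1]$ with both truncations
nonzero. It is functorial in $\cG$, and $\Hom(\cG^{\le m}[1],\cG^{>m})=0$.
The truncations of $n$ have square zero, so the claim and the induction
hypothesis give $\tau(1+n)=\tau(1+n^{\le m})+\tau(1+n^{>m})=0$.
\end{proof}

\begin{theorem}\label{thm:cone}\
\begin{enumerate}
\item[(i)] If $(\Id,\Id,c)$ is an automorphism of a distinguished triangle in
$\Db(X)$, then $c$ is tight for every hermitian structure on the third vertex.
\item[(ii)] There is a unique assignment $\Delta\mapsto[\Delta]\in\KA(X)$ on
the distinguished triangles of $\oDb(X)$ that vanishes on standard triangles
and satisfies
\begin{equation}\label{eq:triangle}
[\Delta']-[\Delta]=\tau(a)-\tau(b)+\tau(c)
\end{equation}
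for every isomorphism $(a,b,c)\colon\Delta\to\Delta'$.
\item[(iii)] Whatever choices are made, Definition \ref{def:cone} produces the
unique hermitian structure on $\cH$ for which $[\Delta]=0$. Thus a triangle is
tightly distinguished if and only if its class is zero, and the hermitian cone
of a morphism is well defined up to tight isomorphism.
\item[(iv)] Rotating a triangle changes the sign of its class.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $u,v,w$ be the maps of the triangle and put $n=c-1$. Then $nv=0$ and
$wn=0$. The first equality gives $n=pw$ for some $p$, and the second then
gives $n^{2}=pwn=0$. Apply Lemma \ref{lem:unipotent}.

(ii) Every isomorphism between standard triangles has torsion zero, because it
differs from the one given by Lemma \ref{lem:fill} by an automorphism as in
(i). So we may, and must, define $[\Delta]=\tau(\theta)$ for any isomorphism
$\theta$ from a standard triangle to $\Delta$. Equation \eqref{eq:triangle}
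follows from additivity.

(iii) By \eqref{eq:triangle}, adding $\alpha$ to the structure of $\cH$ adds
$\alpha$ to $[\Delta]$. So exactly one structure gives $[\Delta]=0$. In
Definition \ref{def:cone}, let $i\colon\cone(g)\to C$ be the inclusion. Then
$(s,\Id,i)\colon\Delta_{g}\to\Delta_{C}$ has torsion
$\tau(s)+[\cone(s)[1]]=0$, and $e$, $e'$, $\gamma$ are tight by construction.
Hence $[\Delta]=[\Delta_{C}]=0$. Finally, the triangles of two hermitian cones
of $f$ are related by an isomorphism $(\Id,\Id,c)$, and any such $c$ is tight
by \eqref{eq:triangle}.

(iv) Rotation replaces $(a,b,c)$ by $(b,c,a[1])$, which has the opposite
torsion. So it is enough to show that the rotation of a standard triangle
$\Delta_{f}$, with $f\colon E\to F$, has class zero. Let
$\iota\colon F\to\cone(f)$ be the inclusion and $p\colon\cone(\iota)\to E[1]$
the projection. Then $(\Id,\Id,p)$ is the usual isomorphism from
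$\Delta_{\iota}$ to the rotated triangle. The map $p$ is the projection of an
extension with kernel $\cone(\Id_{F})$, so $\tau(p)=0$ by Lemma
\ref{lem:formulas}(i).
\end{proof}

This completes the proof of the main result. If $f$ is an isomorphism in
Definition \ref{def:cone}, then $[C]=\tau(g)-\tau(s)=\tau(f)$. Together with
\eqref{eq:triangle} and (iii), this shows that $\tau(f)$ and $[\Delta]$ are
the classes attached in \cite{BFL} to isomorphisms and triangles. Both commute
with inverse images by morphisms of smooth varieties, since these preserve
acyclic complexes, extensions, cones and $\MM_{0}$.

\begin{remark}
Lemma \ref{lem:unipotent} uses the smoothness of $X$ to resolve kernels and
truncations. Some such input is needed, as Ferrand's example \cite{Ferrand}
shows. Over $R=\CC[\epsilon]/(\epsilon^{2})$, the automorphism
$(1,1+\epsilon)$ of the cone of $\epsilon\colon R\to R$ is as in Theorem
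\ref{thm:cone}(i), yet its determinant is $1+\epsilon$. The proof of
\cite[Thm.~3.17]{BFL} relies instead on the homotopy commutativity of a
certain square of cones. We have not been able to verify that step, and we do
not use it.
\end{remark}

\begin{remark}\label{rem:nine}
According to \cite[Thm.~3.33(viii)]{BFL}, in a commutative $3\times3$ diagram
of distinguished triangles the classes of the rows and those of the columns
have the same alternating sum. This holds for the diagram of iterated cones of
a commutative square of chain maps, whose six triangles are isometric to
standard ones. By \eqref{eq:triangle}, it holds for every diagram isomorphic
to one of these. It fails for arbitrary diagrams. On $\Spec\CC$, with the
usual metric on $\CC$, consider
\[
\begin{array}{ccccccc}
\CC&\xrightarrow{\ 2\ }&\CC&\to&0&\to&\CC[1]\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\CC&\to&0&\to&\CC[1]&\to&\CC[1]\\
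\downarrow&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\CC[1]&\to&\CC[1]&\to&0\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\CC[1]&\xrightarrow{\ 2\ }&\CC[1]&\to&0&\to&\CC[2],
\end{array}
\]
where the unlabelled arrows between nonzero objects are identities. Both
composites in every square are zero. Five of the six triangles have class
zero, while the first row has class $-\tau(2)$. This is not zero, as one sees
by applying Theorem \ref{thm:group}(iii) to the logarithm of the norm of the
determinant of an acyclic complex. The formula is not needed in this paper.
\end{remark}

\section{Bott-Chern classes in $\oDb(X)$}\label{sec:BC}

In this section we recover \cite[Thms.~4.11 and 4.18]{BFL}. Let
$\cD^{\ast}(X,\ast)$ be the Deligne algebra of differential forms, and let
$\widetilde{\cD}(X)$ be its quotient by the image of $d_{\cD}$. Let $\varphi$
be an additive genus, and write $\varphi(E)=\sum_{i}(-1)^{i}\varphi(E^{i})$
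for the characteristic form of a complex. We use three facts from the
classical theory for vector bundles (\cite{BGS}, \cite[\S1]{GS},
\cite[\S2]{BL}).
\begin{enumerate}
\item[(B1)] Acyclic complexes have classes
$\widetilde\varphi(A)\in\widetilde{\cD}(X)$ with
$d_{\cD}\widetilde\varphi(A)=\varphi(A)$. They commute with inverse images,
vanish on orthogonally split complexes and are additive on extensions.
\item[(B2)] For each acyclic $A$ there is an acyclic complex $A'$ on
$X\times\PP^{1}$ that is isometric to $A$ over $0$ and orthogonally split over
$\infty$.
\item[(B3)] A $d_{\cD}$-closed element of $\widetilde{\cD}(X\times\PP^{1})$
has the same restriction over $0$ and over $\infty$.
\end{enumerate}
By (B1) and Theorem \ref{thm:group}(iii), $\widetilde\varphi$ is a
homomorphism on $\KA(X)$. The equation
\begin{equation}\label{eq:dd}
d_{\cD}\widetilde\varphi(\tau(\phi))=\varphi(F)-\varphi(E)
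\end{equation}
holds for quasi-isomorphisms, and therefore for all isomorphisms
$\phi\colon E\dra F$. In particular, the form $\varphi(\ov\cF)$ of an object
of $\oDb(X)$ can be computed from any representative. For an isomorphism
$f\colon\ov\cF\dra\ov\cG$ put $\varphi(f)=\varphi(\ov\cG)-\varphi(\ov\cF)$.
For a distinguished triangle with vertices $\ov\cF,\ov\cG,\ov\cH$ put
$\varphi(\Delta)=\varphi(\ov\cF)-\varphi(\ov\cG)+\varphi(\ov\cH)$.

\begin{theorem}
Let $\xi$ range over the isomorphisms (respectively, the distinguished
triangles) of the categories $\oDb(X)$. There is exactly one assignment
$\xi\mapsto\widetilde\varphi(\xi)\in\widetilde{\cD}(X)$ that satisfies
$d_{\cD}\widetilde\varphi(\xi)=\varphi(\xi)$, commutes with inverse images,
and vanishes when $\xi$ is tight (respectively, tightly distinguished).
\end{theorem}

\begin{proof}
By \eqref{eq:dd} and Section \ref{sec:structures}, the classes
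$\widetilde\varphi(\tau(f))$ and $\widetilde\varphi([\Delta])$ have these
properties. For uniqueness, let $\xi$ have class $[A]$. Subtracting $[A]$ from
the structure of its target (respectively, third vertex) gives $\xi_{0}$ of
class zero. Pull $\xi_{0}$ back to $X\times\PP^{1}$ and add $[A']$ at the same
place. The result restricts to $\xi$ over $0$ and to $\xi_{0}$ over $\infty$.
The difference of two assignments is closed on it and vanishes on $\xi_{0}$.
By (B3), it vanishes on $\xi$.
\end{proof}

\section{The category $\oSm$}\label{sec:Sm}

Finally we recover \cite[Thm.~5.10]{BFL}. A morphism $f\colon X\to Y$ of
smooth varieties has a tangent complex $T_{f}=(T_{X}\to f^{\ast}T_{Y})$,
placed in degrees $0$ and $1$. For $g\colon Y\to Z$, the chain maps
$u=(\Id,f^{\ast}dg)$ and $v=(df,\Id)$ belong to a distinguished triangle
\[
\Delta_{f,g}\colon\quad T_{f}\xrightarrow{\ u\ }T_{gf}\xrightarrow{\ v\ }
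f^{\ast}T_{g}\dra T_{f}[1].
\]
Explicitly, $\cone(u)$ is the complex
$T_{X}\to f^{\ast}T_{Y}\oplus T_{X}\to(gf)^{\ast}T_{Z}$ in degrees $-1,0,1$.
The triangle $\Delta_{f,g}$ is obtained from $\Delta_{u}$ through the
quasi-isomorphism $q\colon\cone(u)\to f^{\ast}T_{g}$ that is
$(y,x)\mapsto y+df(x)$ in degree $0$ and the identity in degree $1$.

The objects of $\oSm$ are the smooth complex varieties. A morphism is a
projective morphism $f$ together with a hermitian structure on $T_{f}$. The
composite of two morphisms is $gf$, where $T_{gf}$ is the hermitian cone of
$f^{\ast}T_{g}[-1]\dra T_{f}$. By Theorem \ref{thm:cone}(iii) and (iv), this
is the structure for which $[\Delta_{f,g}]=0$.

\begin{theorem}
Choose a metric on the tangent bundle of each variety. Write $(f,\alpha)$ for
the morphism $f\colon X\to Y$ with the induced structure on $T_{f}$ translated
by $\alpha\in\KA(X)$. Then every morphism has a unique expression of this
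form, and
\[
(g,\beta)\circ(f,\alpha)=(gf,\ \alpha+f^{\ast}\beta).
\]
In particular $\oSm$ is a category, with identities $(\Id,0)$.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{thm:torsor}(i). With the chosen metrics,
$\cone(u)$ is an extension with subcomplex $f^{\ast}T_{g}$ and quotient
$\cone(\Id_{T_{X}})$, and $q$ is the identity on the subcomplex. By Lemma
\ref{lem:formulas}(i), $[\Delta_{f,g}]=\tau(q)=0$. If the three structures are
translated by $\alpha$, $\gamma$ and $f^{\ast}\beta$, this class becomes
$\alpha-\gamma+f^{\ast}\beta$ by \eqref{eq:triangle}. It vanishes exactly when
$\gamma=\alpha+f^{\ast}\beta$. This law is associative because inverse image
on $\KA$ is additive and functorial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass} H.~Bass, \emph{Algebraic $K$-theory}, Benjamin, New York, 1968.

\bibitem{SGA6} P.~Berthelot, A.~Grothendieck and L.~Illusie, \emph{Th\'eorie
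des intersections et th\'eor\`eme de Riemann-Roch} (SGA 6), Lecture Notes in
Math. 225, Springer, 1971.

\bibitem{BGS} J.-M.~Bismut, H.~Gillet and C.~Soul\'e, \emph{Analytic torsion
and holomorphic determinant bundles I}, Comm. Math. Phys. 115 (1988), 49--78.

\bibitem{BC} R.~Bott and S.~S.~Chern, \emph{Hermitian vector bundles and the
equidistribution of the zeroes of their holomorphic sections}, Acta Math. 114
(1965), 71--112.

\bibitem{Breuning} M.~Breuning, \emph{Determinant functors on triangulated
categories}, J. K-Theory 8 (2011), 251--291; arXiv:math/0610435.

\bibitem{BFL} J.~I.~Burgos Gil, G.~Freixas i Montplet and R.~Li\c{t}canu,
\emph{Hermitian structures on the derived category of coherent sheaves},
J. Math. Pures Appl. 97 (2012), 424--459; arXiv:1102.2063.

\bibitem{BFL2} J.~I.~Burgos Gil, G.~Freixas i Montplet and R.~Li\c{t}canu,
\emph{Generalized holomorphic analytic torsion}, arXiv:1011.3702.

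\bibitem{BFL3} J.~I.~Burgos Gil, G.~Freixas i Montplet and R.~Li\c{t}canu,
\emph{The arithmetic Grothendieck-Riemann-Roch theorem for general projective
morphisms}, arXiv:1211.1783.

\bibitem{BL} J.~I.~Burgos Gil and R.~Li\c{t}canu, \emph{Singular Bott-Chern
classes and the arithmetic Grothendieck Riemann Roch theorem for closed
immersions}, Doc. Math. 15 (2010), 73--176.

\bibitem{Ferrand} D.~Ferrand, \emph{On the non additivity of the trace in
derived categories}, arXiv:math/0506589.

\bibitem{GS} H.~Gillet and C.~Soul\'e, \emph{Characteristic classes for
algebraic vector bundles with hermitian metric I}, Ann. of Math. 131 (1990),
163--203.

\bibitem{KM} F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli
space of stable curves I}, Math. Scand. 39 (1976), 19--55.

\bibitem{Milnor} J.~Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc.
72 (1966), 358--426.

\bibitem{MTW} F.~Muro, A.~Tonks and M.~Witte, \emph{On determinant functors
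and $K$-theory}, Publ. Mat. 59 (2015), 137--233.

\bibitem{Ranicki} A.~Ranicki, \emph{The algebraic theory of torsion I},
Lecture Notes in Math. 1126, Springer, 1985, 199--237.

\bibitem{Thomason} R.~W.~Thomason, \emph{The classification of triangulated
subcategories}, Compositio Math. 105 (1997), 1--27.

\bibitem{Verdier} J.-L.~Verdier, \emph{Des cat\'egories d\'eriv\'ees des
cat\'egories ab\'eliennes}, Ast\'erisque 239 (1996).

\end{thebibliography}

\end{document}
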